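\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Ber}{\mathrm{Ber}}

\begin{document}
\title{TV between Bernoulli products, by a third moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Smirnov's two-sided estimate for the total variation
distance between product Bernoulli measures. The lower bound comes from the
first and third moments of one linear statistic, and holds with the constant
$1/4$.
\end{abstract}

\maketitle

\section{Main result}\label{sec:main}

Fix $p,q\in[0,1]^n$. Let $P_i=\Ber(p_i)$ and $Q_i=\Ber(q_i)$ be the
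corresponding laws on $\{0,1\}$, and let $P=\bigotimes_iP_i$ and
$Q=\bigotimes_iQ_i$. The quantity to be estimated is
\[
\TV(P,Q)=\frac12\sum_x|P(x)-Q(x)|=\max_A\,\bigl(P(A)-Q(A)\bigr).
\]
Put
\[
\lambda_i=p_i(1-q_i)+(1-p_i)q_i,
\qquad
a_i=\frac{|p_i-q_i|}{\lambda_i}\in[0,1],
\]
with $a_i=0$ when $\lambda_i=0$. Take independent variables
$D_i\sim\Ber(\lambda_i)$, and form the sum
\[
G=\sum_{i=1}^na_i^2D_i.
\]
We prove the theorem of Smirnov~\cite{Smirnov}, with $1/4$ in place of his
unspecified absolute constant.

\begin{theorem}\label{main}
For all $n\ge1$ and all $p,q\in[0,1]^n$,
\[
\frac14\,\E\min\{1,\sqrt G\}\le\TV(P,Q)\le\E\min\{1,\sqrt G\}.
\]
\end{theorem}

The constants in the integral formula of~\cite{Smirnov} become explicit as
well. The L\'evy density $w(t)=(4\pi t^3)^{-1/2}e^{-1/(4t)}$ has Laplace
transform $e^{-\sqrt u}$, so
\[
J:=\int_0^\infty w(t)
\Bigl(1-\prod_{i=1}^n\bigl(1-\lambda_i+\lambda_ie^{-ta_i^2}\bigr)\Bigr)\,dt
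=\E\bigl[1-e^{-\sqrt G}\bigr].
\]
As $(1-e^{-1})\min\{1,u\}\le1-e^{-u}\le\min\{1,u\}$ for $u\ge0$,
Theorem~\ref{main} places $\TV(P,Q)$ between $J/4$ and $eJ/(e-1)$.
\smallskip

The question answered by Theorem~\ref{main} was posed by
Kontorovich~\cite{Kont25}. Smirnov's solution first reduces it to
\emph{mirror pairs}, the case $q_i=1-p_i$. He then bounds their distance from
below with a complex exponential test function, whose frequency depends on the
size of the bias and on a small parameter, and controls the modulus and argument
of its mean by Taylor expansion. Two-sided bounds for mirror pairs already
appear in~\cite{Kont25}. The lower one rests there on a lemma of Lowther, proved
with the sharp Khintchine inequality.
\smallskip

Independently of Smirnov, Avital, Kontorovich, Vershynin, and Zou~\cite{AKVZ}
found a different constant-factor formula, valid for all product measures. They
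treat small and large variance separately. In the first regime they linearize
the difference of the densities, estimate the remainder, and apply the
Marcinkiewicz--Zygmund inequality. A similar scheme is used in~\cite{Kont26}.
\smallskip

We keep Smirnov's reduction and his use of Le Cam's inequality for the upper
bound. We carry out the reduction by one algebraic identity, writing densities
relative to a midpoint measure as in~\cite{Kont26,AKVZ}. The new part is the
lower bound, which is the one-line computation~\eqref{key}. It needs no
approximation, no choice of parameter, no division into regimes, and no
Khintchine-type inequality. Behind it is the classical fact that, among
densities with a given upper bound, a uniform one has the least second moment
(see, e.g., \cite{Hensley,Rozovskii}). The computation includes a proof of the
form of this fact that we need.
\smallskip

The reduction and the upper bound occupy \S\,\ref{sec:upper}, and the lower
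bound \S\,\ref{sec:lower}. They are combined in \S\,\ref{sec:proof}.

\section{The upper bound}\label{sec:upper}

Let $\varepsilon_1,\dots,\varepsilon_n$ be independent uniform signs,
independent of the $D_i$. For $b\in[0,1]^n$, with Euclidean norm $|b|$, define
\[
A_\pm=\prod_{i=1}^n(1\pm b_i\varepsilon_i),
\qquad
\tau(b)=\frac12\,\E|A_+-A_-|.
\]
If $Z$ is a vector of independent signs with $\E Z_i=b_i$, then $A_\pm$ is the
density of $\pm Z$ relative to the uniform measure on $\{-1,1\}^n$. Thus
$\tau(b)$ is the total variation distance between the laws of $Z$ and $-Z$.

The first lemma is the reduction from~\cite{Smirnov}. It involves the random
vector
\[
V=(a_1D_1,\dots,a_nD_n),\qquad |V|^2=G.
\]

\begin{lemma}\label{reduction}
$\TV(P,Q)\le\E\,\tau(V)\le2\,\TV(P,Q)$.
\end{lemma}

\begin{proof}
Let $K(x,y)=P(x)Q(y)-Q(x)P(y)$. The identities
\[
\sum_yK(x,y)=P(x)-Q(x),
\qquad
K(x,y)=(P-Q)(x)\,Q(y)-Q(x)\,(P-Q)(y)
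\]
show that $\frac12\sum_{x,y}|K(x,y)|$ lies between $\TV(P,Q)$ and
$2\,\TV(P,Q)$. We claim that it equals $\E\,\tau(V)$.

Define a probability measure $m_i$ and a function $\xi_i$ on $\{0,1\}^2$ by
\[
P_i\otimes Q_i=(1+\xi_i)\,m_i,
\qquad
Q_i\otimes P_i=(1-\xi_i)\,m_i,
\]
taking $\xi_i=0$ where $m_i=0$. On the diagonal, $\xi_i=0$. Each of the two
other points has mass $\lambda_i/2$, and $\xi_i$ takes the values $\pm a_i$
there. So under $m_i$, the function $\xi_i$ has the law of $V_i\varepsilon_i$.
Multiplying over $i$ gives
\[
\frac12\sum_{x,y}|K(x,y)|
=\frac12\,\E\Bigl|\prod_i(1+V_i\varepsilon_i)-\prod_i(1-V_i\varepsilon_i)\Bigr|
=\E\,\tau(V).\qedhere
\]
\end{proof}

The second lemma is a case of Le Cam's inequality.

\begin{lemma}\label{upper}
For every $b\in[0,1]^n$, we have $\tau(b)\le\min\{1,|b|\}$.
\end{lemma}

\begin{proof}
Since $\E A_\pm=1$, the minimum and the maximum of $A_+$ and $A_-$ have means
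$1-\tau(b)$ and $1+\tau(b)$. Their product is the constant $\prod_i(1-b_i^2)$.
By Cauchy--Schwarz,
\[
1-\tau(b)^2\ge\Bigl(\E\sqrt{A_+A_-}\Bigr)^2
=\prod_i(1-b_i^2)\ge\max\{0,1-|b|^2\}.\qedhere
\]
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{theorem}\label{lower}
For every $b\in[0,1]^n$,
\[
\tau(b)\ge\frac{|b|}{\sqrt{|b|^2+3}}\ge\frac12\min\{1,|b|\}.
\]
\end{theorem}

\begin{proof}
Write $\tau=\tau(b)$ and $s=|b|^2$, and assume $s>0$. With $Z$ as in
\S\,\ref{sec:upper}, let $S=\sum_ib_iZ_i$. Then
\[
\E S=s,\qquad \E S^3\le s^3+3s^2.
\]
Indeed, all terms of $\E S^3=\sum_{i,j,k}b_ib_jb_k\,\E Z_iZ_jZ_k$ are
nonnegative. Those with distinct indices sum to at most $s^3$. Those with $i=j$
sum to $s^2$, as do those with $i=k$ and those with $j=k$.

Consider the difference of tails
\[
h(u)=\PP(S>u)-\PP(-S>u),\qquad u\ge0.
\]
We have $h\le\tau$, because $h(u)$ compares the laws of $Z$ and $-Z$ on a single
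event. We have $h\ge0$, because the sign $Z_i$ stochastically dominates $-Z_i$,
so that $S$, a sum of independent such signs with nonnegative weights, dominates
$-S$. Hence $H(u)=\int_0^uh$ satisfies $0\le H(u)\le\tau u$.

The tail formula for moments gives $\E S^k=\int_0^\infty ku^{k-1}h(u)\,du$ for
odd $k$. In particular $H(\infty)=\E S$, and therefore
\begin{equation}\label{key}
(\E S)^3=\int_0^\infty3H(u)^2h(u)\,du
\le\tau^2\int_0^\infty3u^2h(u)\,du=\tau^2\,\E S^3.
\end{equation}
Thus $s^3\le\tau^2(s^3+3s^2)$, that is, $\tau^2\ge s/(s+3)$. Finally,
$s+3\le4\max\{1,s\}$ gives $s/(s+3)\ge\frac14\min\{1,s\}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Apply Lemma~\ref{upper} and Theorem~\ref{lower} with $b=V$, and take
expectations. Together with Lemma~\ref{reduction}, this gives
\[
\frac14\,\E\min\{1,\sqrt G\}
\le\frac12\,\E\,\tau(V)
\le\TV(P,Q)
\le\E\,\tau(V)
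\le\E\min\{1,\sqrt G\}.
\]
This is the assertion of the theorem. \qed

\end{document}
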